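\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{{\rm\bf Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title[Exact conditions for the MDP near a unit root]
{Necessary and sufficient conditions for moderate deviations of the empirical covariance near a unit root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{k,n}=\theta_nX_{k-1,n}+\xi_k$ be a stationary autoregressive process with i.i.d.\ noise of finite variance, where $\theta_n\in[0,1)$ and $\theta_n\to1$. We determine all noise laws and all scales $b_n$ for which the empirical covariance satisfies the moderate deviations principle with speed $b_n^2$ and the usual Gaussian rate. No regularity of $\theta_n$, $b_n$ or the noise is assumed. Under Gaussian integrability the principle holds if and only if $b_n^2=o(n(1-\theta_n))$. In general the criterion also involves clusters of large shocks. We give applications to the least squares and Yule--Walker estimators.
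\end{abstract}

\maketitle

\section{Introduction}

Autoregressions whose root approaches one with the sample size link stationary time series to unit root models. We study the model
\begin{equation}\label{model}
X_{k,n}=\theta_nX_{k-1,n}+\xi_k,\qquad \theta_n\in[0,1),\quad\theta_n\to1,
\end{equation}
with centered i.i.d.\ noise $(\xi_k)_{k\in\zz}$, and its stationary solution $X_{k,n}=\sum_{p\ge0}\theta_n^p\xi_{k-p}$. The statistics of interest are the empirical covariance
$$
C^*_{l,n}=\frac1{n-l}\sum_{k=1}^{n-l}X_{k+l,n}X_{k,n},\qquad 0\le l<n,
$$
and the least squares and Yule--Walker estimators
$$
\hat\theta_n=\frac{\sum_{k=1}^nX_{k,n}X_{k-1,n}}{\sum_{k=1}^nX_{k-1,n}^2},\qquad
\tilde\theta_n=\frac{\sum_{k=1}^nX_{k,n}X_{k-1,n}}{\sum_{k=0}^nX_{k,n}^2}
$$
(with $0/0=0$). For central limit theory when $n(1-\theta_n)\to\infty$, see Giraitis and Phillips \cite{GP06,GP09} and Phillips and Magdalinos \cite{PM}.

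For a fixed root, moderate deviations principles (MDP) are due to Djellout, Guillin and Wu \cite{DGW} under a log-Sobolev inequality, and to Miao and Shen \cite{MS} under Gaussian integrability, that is, $\ee e^{\alpha\xi_0^2}<\infty$ for some $\alpha>0$. Bitseki Penda, Djellout and Pro\"{\i}a \cite{BDP} treated least squares estimators under a tail condition of the type which, by the work of Ledoux \cite{Le} and Arcones \cite{Ar}, governs the MDP for i.i.d.\ sums.

The case $\theta_n\to1$ was taken up by Miao, Wang and Yang \cite{MWY}. Assuming Gaussian integrability, they proved the MDP with speed $b_n^2$ for the three statistics above when $b_n=o(\sqrt n(1-\theta_n)^2)$. Pro\"{\i}a \cite{Pr} extended this to autoregressions of any order and, under the same integrability, reached $b_n=o(\sqrt n(1-\theta_n)^{3/2+\eta})$, $\eta>0$. To our knowledge this is the widest range available for the covariance with non-Gaussian noise. For $\theta_n=1-n^{-\beta}$ these results require $\beta<1/4$ and $\beta<1/3$, respectively. Jiang, Yang and Yu \cite{JYY} studied estimators in a related model with dependent errors. Cram\'er-type estimates for $\hat\theta_n$ are the subject of \cite{FS} for a fixed root and of \cite{MY} near the unit root; we have not compared our application to $\hat\theta_n$ with the precise statements of \cite{MY}.

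The purpose of this paper is to find the exact domain of validity of the covariance MDP of \cite{MWY}, assuming only a finite variance. Under Gaussian integrability it is $b_n=o(\sqrt{n(1-\theta_n)})$, so every $\beta<1$ is covered. For other noises, a Ledoux-type condition on a single shock is necessary but not sufficient, since shocks falling within one relaxation time add up before they are squared.

For sufficiency we cut time into blocks of one relaxation time and truncate whole blocks. This leaves an autoregression whose coefficient stays away from one. For necessity we insert clusters of shocks by a change of measure. Section 2 states the results, Section 3 contains the preparations, and the proofs occupy Sections 4--6 and the Appendix.

\section{Main results}

\subsection{Assumptions}

Throughout, $\ee\xi_0=0$, $\ee\xi_0^2=1$ and $b_n\to\infty$. For noise of variance $\sigma^2\in(0,\infty)$, apply the results to $\xi_k/\sigma$. Put $F(x)=\pp(|\xi_0|>x)$ and
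$$
\ep_n=1-\theta_n^2,\qquad m_n=\lceil1/\ep_n\rceil,\qquad N_n=n\ep_n,\qquad a_n=b_n\sqrt{n/\ep_n}.
$$
Thus $m_n$ is the relaxation time and $N_n$ is the effective sample size. For positive integers $j$ and $k\le m_n$, let
$$
x_n(j,k)=\frac1k\sqrt{\frac{a_n}j},\qquad
\pi_n(j,k)=\Big(\frac{N_n}{j}\Big)^j\Big(\frac{m_n}{k}F\big(x_n(j,k)\big)\Big)^{jk}.
$$
We consider the following conditions, with $\log 0=-\infty$:
\begin{enumerate}[(1)]
\item $b_n^2/N_n\to0$;
\item $\ep_n\,\ee\big[\xi_0^2\min(\xi_0^2,a_n/b_n^2)\big]\to0$;
\item $b_n^{-2}\log\max\{\pi_n(j,k):\ k\le m_n,\ jk\le b_n^2\}\to-\infty$.
\end{enumerate}
Condition (2) is automatic if $\ee\xi_0^4<\infty$. Roughly, $\pi_n(j,k)$ is the probability of seeing $j$ clusters of $k$ shocks, each larger than $x_n(j,k)$. The term $j=k=1$ of (3) is the Ledoux-type condition
\begin{equation}\label{ledoux}
b_n^{-2}\log\big(n\,\pp(\xi_0^2>a_n)\big)\to-\infty .
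\end{equation}

We say that $(U_n)$ satisfies the \emph{MDP with variance $\sigma^2$} if it satisfies the large deviation principle on $\rr$ with speed $b_n^2$ and rate function $x^2/(2\sigma^2)$. We call $(U_n)$ \emph{negligible} if $b_n^{-2}\log\pp(|U_n|>\delta)\to-\infty$ for every $\delta>0$. An MDP is preserved on adding a negligible sequence \cite[Theorem 4.2.13]{DZ}, and hence on multiplying by one plus a negligible sequence.

\subsection{Moderate deviations principle}

Set
$$
\Delta_{l,n}=\frac{(1-\theta_n^2)^{3/2}\sqrt n}{b_n}\big(C^*_{l,n}-\ee C^*_{l,n}\big).
$$

\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $(\Delta_{0,n})$ satisfies the MDP with variance $4$.
\item $(\Delta_{l_n,n})$ satisfies the MDP with variance $4$ for every sequence of lags $0\le l_n<n$ with $l_n(1-\theta_n)\to0$.
\item Condition {\rm(1)} holds, and for all $r>0$,
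\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1{b_n^2}\log\pp(|\Delta_{0,n}|\ge r)=-\frac{r^2}8 .
\end{equation}
\item Conditions {\rm(1), (2)} and {\rm(3)} hold.
\end{enumerate}
\end{thm}

\begin{rem}
We show in Lemma \ref{lags} that $\Delta_{l_n,n}-\Delta_{0,n}$ is negligible under (1)--(3). Hence, if $c_{l,n}\to c_l$ for $0\le l\le M$ and $\sum c_l\neq0$, then $\sum_{l=0}^Mc_{l,n}\Delta_{l,n}$ satisfies the MDP with variance $4(\sum c_l)^2$. This extends \cite[Theorem 2.2]{MWY}.
\end{rem}

With slightly more than four moments the criterion simplifies. For $x\ge1$ let $h(x)=-\log F(x)\in(0,\infty]$, and consider the condition
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item $\displaystyle\frac1{b_n^2}\inf_{1\le x\le\sqrt{a_n}}h(x)\max\Big\{\frac{\sqrt{a_n}}x,\frac{\ep_na_n}{x^2}\Big\}\to\infty$.
\end{enumerate}

\begin{thm}\label{second}
The statements of Theorem \ref{main} imply {\rm(1)} and {\rm(4)}. If $\ee|\xi_0|^{4+\delta}<\infty$ for some $\delta>0$, they are equivalent to {\rm(1)} and {\rm(4)}.
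\end{thm}

\begin{cor}\label{examples}
\begin{enumerate}[{\rm(a)}]
\item Under Gaussian integrability, {\rm(i)} is equivalent to {\rm(1)}. Conversely, if $n(1-\theta_n)^2\to\infty$ and {\rm(i)} holds for every scale satisfying {\rm(1)}, then $\xi_0$ is Gaussian integrable.
\item If $h(x)\asymp x^\beta$ as $x\to\infty$, with $0<\beta<2$, then {\rm(i)} holds if and only if {\rm(1)} holds and
$$
b_n^{8-2\beta}=o\big(n^\beta\ep_n^{\max(-\beta,\,3\beta-4)}\big).
$$
\item If $F$ is regularly varying with index $-p<-4$, then {\rm(i)} holds if and only if {\rm(1)} holds and $b_n^2=o(\log n)$.
\end{enumerate}
\end{cor}

\begin{rem}
Take $h(x)\asymp x^{4/3}$, $\theta_n=1-n^{-1/4}$ and $b_n=n^{3/10}$. Then (1), (2) and \eqref{ledoux} hold, but the MDP fails by (b). So (3) cannot be replaced by \eqref{ledoux}, even for regular tails and sequences.
\end{rem}

\subsection{Applications}

Let
$$
\hat\Delta_n=\frac{\sqrt n(\hat\theta_n-\theta_n)}{b_n(1-\theta_n^2)^{1/2}},\qquad
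\tilde\Delta_n=\frac{\sqrt n(\tilde\theta_n-\theta_n)}{b_n(1-\theta_n^2)^{1/2}} .
$$

\begin{prop}\label{app}
Under {\rm(1)--(3)}, both $(\hat\Delta_n)$ and $(\tilde\Delta_n)$ satisfy the MDP with variance $1$. Conversely, if {\rm(1)} holds and one of them satisfies this MDP, then {\rm(4)} holds.
\end{prop}

\begin{rem}
Thus, under (1) and $\ee|\xi_0|^{4+\delta}<\infty$, condition (4) is the exact criterion for all three statistics. For $\tilde\theta_n$, condition (1) is itself necessary, since $\tilde\theta_n\le1$ gives $\tilde\Delta_n\le\sqrt{N_n}/b_n$. We do not obtain an exact criterion for the two estimators under heavier tails.
\end{rem}

\section{Some preparations and auxiliary results}

From now on $n$ is large and the index $n$ is usually omitted. The letter $C$ denotes absolute constants. Put $R=\sqrt N/b$, $v=a/b^2$ and $A=\ep a$, so that
$$
n=aR,\qquad \ep v=R,\qquad A=b^2R=b\sqrt N,\qquad N=AR,\qquad 1\le m\ep\le2 .
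$$
Condition (1) says that $R\to\infty$. Condition (2) says that both
$$
\kappa=\ep\,\ee[\xi_0^4;\xi_0^2\le v]\qquad\text{and}\qquad\gamma=R\,\ee[\xi_0^2;\xi_0^2>v]
$$
tend to $0$. We write $s=\sqrt{4+\kappa}$; note that $s^2\le4+R$. We shall also use the stronger condition
\begin{itemize}
\item[($3^*$)] for every $L\ge1$, $\ b^{-2}\log\max\{\pi(j,k):k\le m,\ jk\le Lb^2\}\to-\infty$.
\end{itemize}

\begin{lem}\label{star}
Conditions {\rm(1)--(3)} imply $(3^*)$.
\end{lem}

\begin{proof}
It suffices to show that $\pi(j,k)^{1/(jk)}\to0$ uniformly over $b^2<jk\le Lb^2$, $k\le m$. For $k=1$,
$$
\pi(j,1)^{1/j}\le\frac{2n}{b^2}\pp(\xi_0^2>v/L)\le2L^2\ep\,\ee[\xi_0^2\min(\xi_0^2,v)]\to0 .
$$
Let $k\ge2$ and $x=x(j,k)$. We have
\begin{equation}\label{rare}
\frac m{kx^2}=\frac{mjk}a\le\frac{2L}R\qquad\text{whenever } jk\le Lb^2 .
\end{equation}
Hence $x^2\ge R/(2L)$, and $\frac mkF(x)\le 2L\phi/R$ with $\phi=\ee[\xi_0^2;\xi_0^2\ge R/(2L)]\to0$. Since $N/j\le kR^2\le(2R)^k$, we get $\pi(j,k)^{1/(jk)}\le4L\phi$.
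\end{proof}

\subsection{Block representation of the covariance}

Let
$$
T=\ep\sum_{k=1}^nX_k^2-n=a\Delta_{0,n},\qquad M=\sum_{k=1}^n\xi_kX_{k-1},\qquad Q=\sum_{k=1}^n(\xi_k^2-1).
$$
Squaring \eqref{model} and summing gives, as in \cite[Lemma 3.1]{MWY},
\begin{equation}\label{identity}
T=Q+2\theta M+\theta^2(X_0^2-X_n^2).
\end{equation}

For $i\in\zz$ let $I_i=\{(i-1)m+1,\dots,im\}$ and $\xi_{i,t}=\xi_{(i-1)m+t}$. Put $J=\lfloor n/m\rfloor$ and $\rho=\theta^m$. Under (1), $J/N\to1$; also $\rho^2\le e^{-1}$ and $\rho^2\to e^{-1}$. We measure the size of a block by the i.i.d.\ variables
$$
W_i=\sqrt\ep\,\max\Big\{\max_{r\le m}\Big|\sum_{t=1}^r\xi_{i,t}\Big|,\ \Big(\sum_{t=1}^m\xi_{i,t}^2\Big)^{1/2}\Big\}.
$$
By Doob's inequality, $\ee W_i^2\le C$. For $0\le r\le m$ put $Y_{i,r}=\sum_{t=1}^r\theta^{r-t}\xi_{i,t}$ and
\begin{align*}
\eta_i(r)&=\sqrt\ep\,Y_{i,r},&\zeta_i(r)&=\sqrt\ep\sum_{t=1}^r\theta^{t-1}\xi_{i,t},\\
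\mu_i(r)&=\ep\sum_{t=1}^r\xi_{i,t}Y_{i,t-1},&q_i(r)&=\ep\sum_{t=1}^r(\xi_{i,t}^2-1).
\end{align*}
The argument is dropped when $r=m$. Summation by parts and the identity $2\theta\sum_{t\le r}\xi_{i,t}Y_{i,t-1}=Y_{i,r}^2+\ep\sum_{t\le r}Y_{i,t-1}^2-\sum_{t\le r}\xi_{i,t}^2$ give
\begin{equation}\label{blockbounds}
|\eta_i(r)|,\ |\zeta_i(r)|\le2W_i,\qquad|\mu_i(r)|\le CW_i^2,\qquad|q_i(r)|\le W_i^2+2 .
\end{equation}
Let $Z_i=\sqrt\ep X_{im}$. Then $\sqrt\ep X_{(i-1)m+r}=\theta^rZ_{i-1}+\eta_i(r)$, and in particular $Z_i=\rho Z_{i-1}+\eta_i$. With $r_0=n-Jm$,
\begin{equation}\label{blocks}
\begin{aligned}
\ep M&=\sum_{i=1}^J(Z_{i-1}\zeta_i+\mu_i)+Z_J\zeta_{J+1}(r_0)+\mu_{J+1}(r_0),\\
\ep Q&=\sum_{i=1}^Jq_i+q_{J+1}(r_0).
\end{aligned}
\end{equation}

\subsection{The tail of a block}

The next lemma is the key estimate. It turns $(3^*)$ into a bound for $W_1^2$ of the kind used for independent arrays by Merlev\`ede and Peligrad \cite{MP}. The truncation in Lemma \ref{error} follows their pattern.

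\begin{lem}\label{key}
Assume {\rm(1)} and $(3^*)$. There is a sequence $\omega=\omega_n\to\infty$ such that $\tau:=R/\omega\ge1$ and
\begin{equation}\label{Wtail}
\pp(W_1^2>y)\le\frac1{Ry}\,e^{-\omega^2y/R},\qquad \tau\le y\le A .
\end{equation}
In particular, $\pp(W_1^2>\tau)=o(R^{-2})$.
\end{lem}

\begin{proof}
Fix $\Lambda\ge L\ge1$. We first show that for large $n$ and all integers $1\le j\le Lb^2$,
\begin{equation}\label{discrete}
\pp(W_1^2>729A/j)\le5e^{-H},\qquad H:=\frac{\Lambda b^2}j+\log\frac Nj .
\end{equation}
Put $z=\sqrt{a/j}$, $K=\min(m,\lfloor Lb^2/j\rfloor)$ and $u=z/K$. Then $1\le K\le H$, and $(3^*)$ gives
\begin{equation}\label{F}
mF(z/k)\le ke^{-H/k},\qquad1\le k\le K .
\end{equation}
We split $\xi_1,\dots,\xi_m$ into three groups.

\emph{Values $|\xi_t|>z$.} By \eqref{F}, the probability that one occurs is at most $e^{-H}$.

\emph{Values $u<|\xi_t|\le z$.} Let $U$ be the sum of their moduli, and let $k_i=\lceil K/2^i\rceil$. The intervals $(z/k_i,z/k_{i+1}]$ with $k_i\ge2$ cover $(u,z]$, and $k_{i+1}\ge k_i/2$. By \eqref{F},
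$$
\log\ee e^{HU/(4z)}\le\sum_{i:\,k_i\ge2}k_ie^{-H/k_i}e^{H/(2k_i)}\le4K\le4H .
$$
Hence $\pp(U>20z)\le e^{-H}$.

\emph{Values $|\xi_t|\le u$.} Write $\xi_t^\flat=\xi_t1_{\{|\xi_t|\le u\}}$. We claim that, outside an event of probability at most $3e^{-H}$,
\begin{equation}\label{small}
\max_{r\le m}\Big|\sum_{t\le r}\xi_t^\flat\Big|\le7z,\qquad\sum_{t\le m}(\xi_t^\flat)^2\le3z^2 .
\end{equation}
This is trivial if $K=m$, so let $K<m$. By \eqref{rare}, $m/(Ku^2)\le2L/R$, and thus $m|\ee\xi_1^\flat|\le m/u\le z$.

For independent centered summands bounded by $B$, with total variance at most $V$, Bennett's maximal inequality bounds the probability that some partial sum reaches $y$ in modulus by $2(eV/(By))^{y/B}$. Take $B=2u$, $V=m$ and $y=6z$. The first inequality in \eqref{small} then fails with probability at most $2(2L/R)^{3K}$. The variables $(\xi_t^\flat/u)^2$ lie in $[0,1]$, so Chernoff's bound gives
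$$
\pp\Big(\sum_{t\le m}(\xi_t^\flat/u)^2\ge3K\Big)\le\Big(\frac{em}{3Ku^2}\Big)^{3K}\le(2L/R)^{3K},
$$
which handles the second inequality. Finally, $K<m$ implies $b^2/j\le2K$, so $e^H\le(2e^{2\Lambda}R^2)^K$. Therefore $(2L/R)^{3K}\le e^{-H}$ as soon as $R\ge16L^3e^{2\Lambda}$. This proves the claim.

Outside the three exceptional events we have $W_1\le27z\sqrt\ep$, which is \eqref{discrete}.

Now fix $\omega\ge1$ and let $R/\omega\le y\le A$. Apply \eqref{discrete} with $L=730\omega$ and $j=\lceil729A/y\rceil\le730A/y$ to get
$$
\pp(W_1^2>y)\le\frac{3650}{Ry}\,e^{-\Lambda y/(730R)} .
$$
Since $y/R\ge1/\omega$, a large $\Lambda=\Lambda(\omega)$ yields \eqref{Wtail} for all large $n$. It remains to let $\omega$ tend to infinity slowly enough.
\end{proof}

With $\tau$ as above, put $G_i=\{W_i^2\le\tau\}$, $V_i=W_i1_{G_i^c}$ and
$$
\EE=\tau+Z_0^2+\sum_{i=1}^{J+2}(V_i^2+\ee V_i^2).
$$
All our approximation errors will be bounded by $C\EE$.

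\begin{lem}\label{error}
Assume {\rm(1)}, $(3^*)$ and $\gamma\to0$. Then $\ee V_1^2=o(s/R)=o(1)$, and $\EE/(sA)$ is negligible.
\end{lem}

\begin{proof}
Write $\xi_t=\xi_t'+\xi_t''$, where $\xi_t'$ is $\xi_t1_{\{\xi_t^2\le v\}}$ minus its mean. As $W_1$ is a norm of the block, $W_1\le W'+W''$ with obvious notation. Doob's inequality and the fourth moment formula for independent sums give $\ee W''^2\le C\gamma/R$ and $\ee W'^4\le Cs^2$. Hence
$$
\ee V_1^2\le2\ee W''^2+2\big(\ee W'^4\,\pp(G_1^c)\big)^{1/2}=o(s/R).
$$
So the deterministic part of $\EE$ is $o(sA)$.

By \eqref{Wtail}, $\pp(\max_{1\le i\le J+2}W_i^2>A)\le Ce^{-\omega^2b^2}$. For fixed $\lambda>0$, integration by parts and \eqref{Wtail} give
$$
\ee\big[e^{\lambda V_1^2/R}-1;W_1^2\le A\big]\le(e^{\lambda/\omega}-1)\pp(G_1^c)+\frac\lambda{R^2}\int_{1/\omega}^\infty e^{-(\omega^2-\lambda)z}\frac{dz}z=o(R^{-2}).
$$
Since $J\sim b^2R^2$, Markov's inequality yields, for $\delta>0$,
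$$
\pp\Big(\sum_{i=1}^{J+2}V_i^21_{\{W_i^2\le A\}}>\delta A\Big)\le e^{-\lambda\delta b^2+o(b^2)}.
$$
As $\lambda$ is arbitrary, $\sum V_i^2/A$ is negligible.

Finally $|Z_0|\le2\sum_{p\ge0}\rho^pW_{-p}$. So for some $c=c(\delta)\in(0,1)$,
$$
\pp(Z_0^2>\delta A)\le\sum_{p\ge0}\pp(W_1^2>cA\rho^{-p})\le(b^4+1)e^{-c\omega^2b^2}+\frac Cc\rho^{b^4}.
$$
Here we used \eqref{Wtail} for $p\le b^4$ and Markov's inequality for $p>b^4$. Thus $Z_0^2/A$ is negligible.
\end{proof}

\subsection{Moderate deviations for martingale arrays}

The following fact is standard; see Puhalskii \cite{Pu} and Djellout \cite{Dj} for more general results. A proof is given in the Appendix.

\begin{lem}\label{mart}
For each $n$ let $(D_i,\FF_i)_{1\le i\le J}$ be martingale differences with $|D_i|\le\delta_n/b_n$, where $\delta_n\to0$. If $\sum_{i\le J}\ee(D_i^2|\FF_{i-1})-1$ is negligible, then $b_n^{-1}\sum_{i\le J}D_i$ satisfies the MDP with variance $1$.
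\end{lem}

\section{Proof of Theorem \ref{main}}

\subsection{Sufficiency}

We prove slightly more than is needed here, because the case $\kappa\not\to0$ is used for necessity.

\begin{prop}\label{general}
Assume {\rm(1)}, $(3^*)$ and $\gamma\to0$. Then $T/(sa)$ satisfies the MDP with variance $1$, and
\begin{equation}\label{max}
\max_{0\le k\le n}\ep X_k^2\le C\EE .
\end{equation}
If moreover $\kappa\to0$, then $M/a$ satisfies the MDP with variance $1$.
\end{prop}

\begin{proof}
\textbf{Step 1: truncation.} For each of the centered variables $\phi_i=\eta_i,\zeta_i,\mu_i,q_i$, put $\bar\phi_i=\phi_i1_{G_i}-\ee\phi_i1_{G_i}$. Let $\bar Z_0=0$ and $\bar Z_i=\rho\bar Z_{i-1}+\bar\eta_i$. By \eqref{blockbounds},
$$
|\bar\eta_i|,|\bar\zeta_i|,|\bar Z_i|\le C\sqrt\tau,\qquad|\bar\mu_i|,|\bar q_i|\le C\tau,
$$
$$
|\eta_i-\bar\eta_i|,|\zeta_i-\bar\zeta_i|\le C(V_i+\ee V_i),\qquad|\mu_i-\bar\mu_i|,|q_i-\bar q_i|\le C(V_i^2+\ee V_i^2).
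$$
We have $Z_i-\bar Z_i=\rho^iZ_0+\sum_{p=1}^i\rho^{i-p}(\eta_p-\bar\eta_p)$ and $\sqrt\tau V_i\le V_i^2$. Young's convolution inequality therefore gives
$$
\sum_{i=0}^J\big(|Z_i-\bar Z_i|^2+\sqrt\tau|Z_i-\bar Z_i|\big)+\sum_{i=1}^J\big(|\zeta_i-\bar\zeta_i|^2+\sqrt\tau|\zeta_i-\bar\zeta_i|\big)\le C\EE .
$$
This implies \eqref{max}, as well as $\sum_{i\le J}|Z_{i-1}\zeta_i-\bar Z_{i-1}\bar\zeta_i|\le C\EE$. For $\alpha\in\{0,1\}$ set
$$
\chi_i=2\theta\bar\mu_i+\alpha\bar q_i,\qquad D_i=\frac{2\theta\bar Z_{i-1}\bar\zeta_i+\chi_i}{s\sqrt N}.
$$
By \eqref{blocks},
\begin{equation}\label{approx}
\Big|\frac{2\theta M+\alpha Q}{sa}-\frac1b\sum_{i=1}^JD_i\Big|\le\frac{C\EE}{sA}.
\end{equation}
The $D_i$ are martingale differences for $\FF_i=\sigma(\xi_k:k\le im)$, and $|D_i|\le C\tau/\sqrt N=C/(\omega b)$.

\textbf{Step 2: moments of one block.} Direct computation gives
$$
\ee\eta_1^2=\ee\zeta_1^2=1-\rho^2\to1-e^{-1},\qquad\ee\mu_1^2=m\ep-(1-\rho^2)\to e^{-1}.
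$$
Since $\ee V_1^2\to0$, we have $\|\eta_1-\bar\eta_1\|_2+\|\zeta_1-\bar\zeta_1\|_2\to0$.

The variables $\mu_1^2$ are uniformly integrable in $n$. Indeed, replace the noise by its centered truncation at a fixed high level. By orthogonality this changes $\mu_1$ by a uniformly small amount in $L^2$, and by Burkholder's inequality the new variable is bounded in $L^4$. As $\pp(G_1^c)\to0$, it follows that $\|\mu_1-\bar\mu_1\|_2\to0$.

Let $q^\circ$ be $\ep\sum_{t\le m}\xi_t^21_{\{\xi_t^2\le v\}}$ minus its mean. Its summands are bounded by $R$, so
$$
\ee(q^\circ)^2=\kappa+o(s^2),\qquad\ee(q^\circ)^4\le Cs^2R^2 .
$$
Also $\ee q^\circ\mu_1=0$, since $\mu_1$ contains only products $\xi_r\xi_t$ with $r\ne t$. On $G_1$ we have $\xi_t^2\le\tau/\ep\le v$ for all $t\le m$, and so $q_1=q^\circ-m\ep\gamma/R$ there. By the Cauchy--Schwarz inequality and Lemma \ref{key},
$$
\|\bar q_1-q^\circ\|_2\le\|q^\circ1_{G_1^c}\|_2+o(1)=o(s).
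$$
Consequently $\ee\chi_1^2=4e^{-1}+\alpha\kappa+o(s^2)$ and $|\ee\bar\zeta_1\chi_1|\le Cs$.

\textbf{Step 3: the predictable variation.} The sums over $i\le J$ of $\bar\eta_i$, of $\bar\eta_i^2-\ee\bar\eta_i^2$ and of $\bar Z_{i-1}\bar\eta_i$ are martingales with increments bounded by $C\tau$. Since $J/\tau^2\sim\omega^2b^2$, Azuma's inequality shows that they are negligible after division by $J$. Now
\begin{align*}
(1-\rho)\sum_{i=1}^J\bar Z_{i-1}&=\sum_{i=1}^J\bar\eta_i-\bar Z_J,\\
(1-\rho^2)\sum_{i=1}^J\bar Z_{i-1}^2&=\sum_{i=1}^J(\bar\eta_i^2+2\rho\bar Z_{i-1}\bar\eta_i)-\bar Z_J^2 .
\end{align*}
Hence $J^{-1}\sum\bar Z_{i-1}$ and $J^{-1}\sum\bar Z_{i-1}^2-1$ are negligible. By Step 2,
$$
\sum_{i=1}^J\ee(D_i^2|\FF_{i-1})=\frac1{s^2N}\sum_{i=1}^J\big(4\theta^2\bar Z_{i-1}^2\ee\bar\zeta_1^2+4\theta\bar Z_{i-1}\ee\bar\zeta_1\chi_1+\ee\chi_1^2\big)
$$
differs from $(4+\alpha\kappa)/s^2$ by a negligible sequence. Thus Lemma \ref{mart} applies when $\alpha=1$, and also when $\alpha=0$ and $\kappa\to0$. We conclude by \eqref{identity}, \eqref{max}, \eqref{approx} and Lemma \ref{error}.
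\end{proof}

\begin{lem}\label{lags}
Under {\rm(1)--(3)}, if $l=l_n$ satisfies $l\ep\to0$, then $\Delta_{l,n}-\Delta_{0,n}$ is negligible.
\end{lem}

\begin{proof}
By Lemma \ref{star}, Proposition \ref{general} applies, with $s\to2$. Put $e_k=X_{k+l}-\theta^lX_k=\sum_{t=1}^l\theta^{l-t}\xi_{k+t}$. Then
$$
2X_{k+l}X_k=\theta^lX_k^2+\theta^{-l}X_{k+l}^2-\theta^{-l}e_k^2 .
$$
Center this identity, sum over $k\le n-l$, and bound the boundary terms by \eqref{max}. With $U_i=\ep^2\sum_{k\in I_i,\,k\le n-l}e_k^2$, we obtain
$$
\Big|2\frac{n-l}n\Delta_{l,n}-(\theta^l+\theta^{-l})\Delta_{0,n}+\frac{\theta^{-l}}A\sum_{i=1}^{J+1}(U_i-\ee U_i)\Big|\le\frac{C\EE}A .
$$
Since $\theta^l\to1$ and $l/n\to0$, it suffices to show that $A^{-1}\sum(U_i-\ee U_i)$ is negligible.

As $l\le m$, summation by parts gives $U_i\le C(W_i^2+W_{i+1}^2)$. Replacing $U_i$ by $\bar U_i=U_i1_{G_i\cap G_{i+1}}$ therefore changes the centered sum by at most $C\EE$. On $G_i\cap G_{i+1}$ we may replace $e_k$ by the variable $e_k^\circ$ built from the $\xi_t1_{\{\xi_t^2\le v\}}$. These have mean at most $v^{-1/2}$ in modulus, and $l\le v$, so $\ee(e_k^\circ)^4\le C(l^2+l\kappa/\ep)$. By Minkowski's inequality,
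$$
\ee\bar U_i^2\le C(l^2\ep^2+l\ep\kappa)\to0 .
$$
The $\bar U_i$ are $1$-dependent and bounded by $C\tau$. Bernstein's inequality, applied to even and odd $i$ separately, gives for $\delta>0$
$$
\pp\Big(\Big|\sum_{i=1}^{J+1}(\bar U_i-\ee\bar U_i)\Big|>\delta A\Big)\le4\exp\Big(-\frac{\delta^2A^2}{o(N)+C\delta\tau A}\Big).
$$
Since $A^2/N=b^2$ and $A/\tau=\omega b^2$, the lemma follows.
\end{proof}

Lemma \ref{star}, Proposition \ref{general} and Lemma \ref{lags} prove (iv)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(i) is trivial.

\subsection{Necessity}

Assume (i). Then \eqref{tail} holds. We have $\Delta_{0,n}\ge-n/a=-R$, while the large deviation lower bound gives $\pp(\Delta_{0,n}<-r)>0$ for each $r$ and all large $n$. Hence $R\to\infty$, which proves (iii).

It remains to prove (iii)$\Rightarrow$(iv). Assume (iii); in particular $T/a\to0$ in probability.

\medskip
\textbf{Step 1: $(3^*)$ holds.} Suppose not. Then there are constants $L,B\ge1$ and, along a subsequence, integers $j$ and $k\le m$ with $jk\le Lb^2$ and $\pi(j,k)\ge e^{-Bb^2}$. Let $x=x(j,k)$. Since $T$ is even in the noise, we may assume that $f:=\pp(\xi_0>x)\ge F(x)/2$. By \eqref{rare}, $mf\le k$.

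Fix $K\ge16$ and modify the noise as follows. Mark each of the blocks $I_1,\dots,I_{J-1}$ independently with probability $p=Kj/(J-1)$; note that $p\to0$ and $p\le2Kj/N$. In each marked block choose $k$ positions uniformly at random. Replace the noise at these positions by independent variables with the law of $\xi_0$ given $\xi_0>x$. Denote the law of the modified noise by $\tilde\pp$.

\emph{Cost of the modification.} On each of these blocks the density of $\tilde\pp$ with respect to $\pp$ is $1-p+pg$, where $g=\binom\nu k/\big(\binom mkf^k\big)$ and $\nu$ is the number of coordinates of the block exceeding $x$. We have $\ee[g\nu]\le k+mf\le2k$ and
$$
1+pg\le2^\nu\Big(1+p\Big(\frac k{mf}\Big)^k\Big)\le2^{\nu+k+2}Ke^{Bb^2/j}.
$$
By Jensen's inequality $\ee\log(1-p+pg)\le0$. So the relative entropy satisfies
\begin{equation}\label{ent}
\operatorname{Ent}(\tilde\pp|\pp)\le(J-1)p\,\ee[g\log(1+pg)]\le K(5L+L\log K+B)\,b^2 .
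\end{equation}

\emph{Effect of the modification.} For a sequence $y=(y_r)_{r\le n}$ define $\Phi y\in\rr^n$ by $(\Phi y)_t=\sqrt\ep\sum_{r\le t}\theta^{t-r}y_r$. Then $T=|\Phi\xi|^2-n$. The operator $\Phi$ has norm at most $2/\sqrt\ep$ on $\ell^2$, and its columns have norm at most $1$.

Let $S$ be the set of replaced positions. Write the original noise as $\xi'+w'$ and the modified noise as $\xi'+w$, where $\xi'$ vanishes on $S$ and $w,w'$ vanish off $S$. Given $(S,w,w')$, the coordinates of $\xi'$ are independent and centered, with variance at most $1$. So for $y=w$ or $y=w'$,
$$
\ee\big[\langle\Phi\xi',\Phi y\rangle^2\,\big|\,S,w,w'\big]\le|\Phi^*\Phi y|^2\le\frac4\ep|\Phi y|^2=\frac{4a}A|\Phi y|^2 ,
$$
and $A\to\infty$. Moreover $\ee|\Phi w'|^2\le\ee|S|=Kjk=o(a)$. Since $|\Phi(\xi'+w')|^2=n+o_{\pp}(a)$, we get $|\Phi\xi'|^2=n+o_{\pp}(a)$. Therefore
$$
|\Phi(\xi'+w)|^2-n=|\Phi w|^2+o_{\pp}(\sqrt a\,|\Phi w|)+o_{\pp}(a).
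$$

A marked block contributes at least $\sqrt\ep\,\theta^{2m}kx$ to each of the $m$ coordinates of $\Phi w$ in the next block, and all contributions are nonnegative. As $\theta^{4m}\to e^{-2}>1/8$, each marked block adds at least $(kx)^2/8=a/(8j)$ to $|\Phi w|^2$. By Chebyshev's inequality, at least $Kj/2$ blocks are marked with probability at least $3/4$. Hence $\tilde\pp(T\ge Ka/20)\ge1/2$ for large $n$.

The entropy inequality $\tilde\pp(E)\log(1/\pp(E))\le\operatorname{Ent}(\tilde\pp|\pp)+\log2$, together with \eqref{ent} and \eqref{tail}, now gives
$$
\frac18\Big(\frac K{20}\Big)^2\le2K(5L+L\log K+B).
$$
This is false for large $K$. So $(3^*)$ holds, and with it (3).

\medskip
\textbf{Step 2: $\gamma\to0$.} We have $\ee M^2=a^2/b^2$ and $\ee X_0^2=\ee X_n^2=a/A$. So \eqref{identity} shows that $Q/a\to0$ in probability. By \eqref{ledoux}, the sum $\Sigma=a^{-1}\sum_{k\le n}\xi_k^21_{\{\xi_k^2\le a\}}$ then satisfies $\Sigma-R\to0$ in probability.

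Let $\Sigma'$ be an independent copy of $\Sigma$, and let $\sigma^2=\ee(\Sigma-\Sigma')^2$. The summands lie in $[0,1]$, so $\ee(\Sigma-\Sigma')^4\le3\sigma^4+\sigma^2$. Since $\Sigma-\Sigma'\to0$ in probability, the Paley--Zygmund inequality forces $\sigma\to0$. Hence
$$
R\,\ee[\xi_0^2;\xi_0^2>a]=R-\ee\Sigma\to0 .
$$

Next, for any fixed $\Lambda$, condition $(3^*)$ with $k=1$ gives $\pp(\xi_0^2>a/j)\le(j/n)e^{-\Lambda b^2/j}$ for $j\le2b^2$ and large $n$. Splitting $(v,a]$ dyadically,
$$
R\,\ee[\xi_0^2;v<\xi_0^2\le a]\le2\sum_{i\ge0:\,2^i<b^2}e^{-\Lambda b^2/2^{i+1}}\le2\sum_{i\ge0}e^{-\Lambda2^i/2}.
$$
Letting $\Lambda\to\infty$ shows that $\gamma\to0$.

\medskip
\textbf{Step 3: $\kappa\to0$.} By Steps 1 and 2, Proposition \ref{general} applies. If $s\ge r>2$ along a subsequence, then along it
$$
\pp(|\Delta_{0,n}|\ge r)\ge\pp\big(|T|/(sa)\ge1\big)=e^{-b^2/2+o(b^2)} .
$$
This contradicts \eqref{tail}, because $r^2/8>1/2$. Hence $\kappa\to0$, so (2) holds. The proof of Theorem \ref{main} is complete. \qed

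\section{Proofs of Theorem \ref{second} and Corollary \ref{examples}}

Write $\psi(x)=\max\{\sqrt a/x,\ A/x^2\}$ for the maximum appearing in (4).

\begin{lem}\label{four}
Under {\rm(1)}, condition {\rm(4)} is equivalent to
\begin{equation}\label{fourprime}
b^{-2}\min\{jk\,h(x(j,k)):\ k\le m,\ jk\le b^2\}\to\infty .
\end{equation}
\end{lem}

\begin{proof}
For $(j,k)$ as in \eqref{fourprime}, the point $x=x(j,k)$ lies in $[1,\sqrt a]$ by \eqref{rare}. Also $jk\ge\sqrt a/x$ and $jk=a/(kx^2)\ge A/(2x^2)$. So (4) implies \eqref{fourprime}.

Conversely, given $x\in[1,\sqrt a]$, take $k=\min(m,\lceil\sqrt a/x\rceil)$ and $j=\lceil a/(kx)^2\rceil$. Then $x(j,k)\le x$ and $jk\le2\psi(x)$. If $jk\le b^2$, we use $\psi(x)h(x)\ge jk\,h(x(j,k))/2$. If $jk>b^2$ and $x\ge R^{1/4}$, we use $\psi(x)\ge b^2/2$ and $h(x)\ge2\log x\ge\frac12\log R$. If $x<R^{1/4}$, we use $\psi(x)\ge b^2\sqrt R$ and $h(x)\ge h(1)>0$. Thus \eqref{fourprime} implies (4).
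\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Assume (1), and let $k\le m$, $jk\le b^2$, $x=x(j,k)$ and $z=A/(jk)\ge R$. Then $x^2\ge zm/(2k)$ and $1\le N/j\le kz^2$. It follows that
$$
F(x)\le\pi(j,k)^{1/(jk)}\le2z^2\frac mkF(x)\le8x^4F(x).
$$
The first inequality shows that (3) implies \eqref{fourprime}. If $\ee|\xi_0|^{4+\delta}<\infty$, then (2) holds, and $8x^4F(x)\le c\,F(x)^{\delta/(4+\delta)}$ for a constant $c\ge1$. In that case \eqref{fourprime} implies (3). Now apply Lemma \ref{four} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(a) Gaussian integrability is equivalent to $\inf_{x\ge1}h(x)/x^2>0$. Since $\psi(x)\ge b^2R/x^2$, it makes (4) a consequence of (1).

Suppose instead that the infimum is zero and that $y_n=(n\ep^2)^{1/4}\to\infty$. Then $\delta_n=\inf_{1\le x\le y_n}h(x)/x^2\to0$. Choose $b$ so that $R=\min(\delta_n^{-1/2},y_n^2)$. Then (1) holds, $b\ge\ep^{-1/2}\to\infty$, and $y_n\le\ep\sqrt a$. Thus $\psi(x)=b^2R/x^2$ on $[1,y_n]$, and the expression in (4) is at most $R\delta_n\to0$. By Theorem \ref{second}, (i) fails for this scale.

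(b) Assume (1). For $\beta\le1$, the infimum of $x^\beta\psi(x)$ over $[1,\sqrt a]$ is $a^{\beta/2}$. For $1<\beta<2$, its infimum over $(0,\sqrt a]$ is $\ep^{\beta-1}a^{\beta/2}$, attained at $x=\ep\sqrt a$. If that point is below $1$, this value is at least $A=b^2R$, and (4) holds. So (4) is equivalent to $b^2=o(\ep^{\max(0,\beta-1)}a^{\beta/2})$, which is the stated condition.

(c) Here $h(x)\asymp\log(2x)$ on $[1,\infty)$, so the infimum in (4) is of order $\log a$. Under (1) we have $\sqrt n\le a\le n$, and the claim follows.
\end{proof}

\section{Proof of Proposition \ref{app}}

From the definitions,
\begin{equation}\label{ratio}
\hat\Delta_n=\frac Ma\cdot\frac n{\ep\sum_{k=0}^{n-1}X_k^2},\qquad
\tilde\Delta_n=\frac{M-\theta X_n^2}a\cdot\frac n{\ep\sum_{k=0}^nX_k^2}
\end{equation}
whenever the denominators are positive.

Assume (1)--(3). By Proposition \ref{general} and Lemma \ref{error}, both $M/a$ and $T/a$ satisfy an MDP, and $(X_0^2+X_n^2)/a$ is negligible. As $R\to\infty$, the sequence $T/n=T/(aR)$ is negligible too. So the last factors in \eqref{ratio} are one plus a negligible sequence, and both MDPs follow.

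For the converse, assume that (1) holds and (4) fails. By Lemma \ref{four} there are a constant $B$ and, along a subsequence, integers $j$ and $k\le m$ with $jk\le b^2$ and $jk\,h(x)\le Bb^2$, where $x=x(j,k)\ge1$. Put $f=F(x)>0$. By Chebyshev's inequality,
$$
\pp\big(x<|\xi_0|\le\sqrt{2/f}\big)\ge f/2 ,
$$
and this range is covered by at most $2/f$ intervals $(y,2y]$ with $y\ge x$. The estimators are even in the noise, so we may assume that $\pp(y<\xi_0\le2y)\ge f^2/8$ for some $y\ge x$.

Fix an integer $K\ge1$; for large $n$, $2Kj\le J/2$. Let $E$ be the event that the first $k$ noise values of each of the blocks $I_1,\dots,I_{2Kj}$ lie in $(y,2y]$. Then
$$
\pp(E)\ge(f^2/8)^{2Kjk}\ge e^{-K(4B+5)b^2}.
$$
Work conditionally on $E$ and write $\xi=\xi'+w$, where $w$ consists of these $2Kjk$ values. Then $\xi'$ is independent of $w$ and has independent centered coordinates. Put $\Xi=Kj(ky)^2\ge Ka$ and $d_r=\sum_t\theta^{|t-r|}w_t$. We have $d_r\le Cky$ and $\sum_{r\in\zz}d_r\le CmKjky$, so $\sum_rd_r^2\le Cm\Xi$.

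Regard $M$ and $X_t$ as functions of the noise, and expand the quadratic form $M(\xi'+w)$.
\begin{itemize}
\item Pairs of positions in adjacent blocks give $M(w)\ge Kj\,\theta^{2m}(ky)^2\ge\Xi/3$.
\item The cross term is centered, with variance at most $Cm\Xi=o(\Xi^2)$.
\item $\ee M(\xi')^2\le a^2/b^2=o(\Xi^2)$.
\end{itemize}
Further, $0\le X_t(w)\le d_t$, $d_n\le Cky\rho^{J/2}=o(\sqrt\Xi)$ and $\ee X_t(\xi')^2\le1/\ep=o(\Xi)$. Therefore, with conditional probability at least $1/2$,
$$
M-\theta X_n^2\ge\Xi/4\qquad\text{and}\qquad\ep\sum_{t=0}^nX_t^2\le C(n+\Xi).
$$
On this event \eqref{ratio} gives $\min(\hat\Delta_n,\tilde\Delta_n)\ge c\min(K,R)=cK$ for large $n$, with an absolute constant $c>0$. The MDP for either estimator would imply $(cK)^2/2\le K(4B+5)$, which is false for large $K$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{mart}]
Let $\Gamma_i=\sum_{r\le i}\ee(D_r^2|\FF_{r-1})$ and $\tilde D_i=D_i1_{\{\Gamma_i\le2\}}$. As $\Gamma_i$ is predictable, $S=\sum_{i\le J}\tilde D_i$ is the terminal value of a martingale, with predictable variation $\tilde\Gamma\le2$. On $\{\Gamma_J\le2\}$ we have $S=\sum D_i$ and $\tilde\Gamma=\Gamma_J$. It therefore suffices to prove the MDP for $S/b$.

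Fix $\lambda\in\rr$. Since $|b\tilde D_i|\le\delta_n$, Taylor's formula gives
$$
\Psi:=\sum_{i\le J}\log\ee\big(e^{\lambda b\tilde D_i}\big|\FF_{i-1}\big)=\frac{\lambda^2b^2}2\tilde\Gamma\,(1+O(\delta_n)),
$$
with a nonrandom constant in the error term. Also $\Psi\ge0$ and $\ee e^{\lambda bS-\Psi}=1$. In particular $\ee e^{\lambda bS}\le e^{2\lambda^2b^2}$ for large $n$.

Let $\delta\in(0,1)$ and $E=\{|\Gamma_J-1|>\delta\}$. By the Cauchy--Schwarz inequality,
$$
\ee[e^{\lambda bS-\Psi};E]\le\ee[e^{\lambda bS};E]\le e^{4\lambda^2b^2}\pp(E)^{1/2},
$$
and the right side is eventually smaller than $e^{-Kb^2}$ for every $K$. Thus $\ee[e^{\lambda bS-\Psi};E^c]\to1$. On $E^c$ we have $|\Psi-\lambda^2b^2/2|\le\delta\lambda^2b^2$ for large $n$. Letting $\delta\to0$, we find
$$
b^{-2}\log\ee e^{\lambda bS}\to\lambda^2/2 ,
$$
and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} completes the proof.
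\end{proof}

\end{document}
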